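# Identification of Continuous Treatment Effects with Instrumental Variables Without Additivity, Monotonicity or Homogeneity

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing results identify a population causal effect from an instrumental variable by restricting the form of the treatment model or of the outcome model. We show that a bound on the complexity of the confounder can take the place of these restrictions. Suppose that the unmeasured confounder has $K\ge2$ latent classes, that there are $J$ treatment levels, and that the treatment and outcome laws are otherwise arbitrary. Then the average dose-response function is generically identified if and only if the outcome takes at least $K$ values and the instrument takes at least $K(J-1)+1$ values. For a continuous treatment, the last condition means that the instrument has infinite support.

For confounders of general type, we express the dose-response function as the intercept of a linear moment equation in which the outcome serves as its own proxy, and we give a necessary and sufficient relevance condition. The condition holds for a truncated linear Gaussian treatment with a scalar instrument of arbitrarily small range, and for random-coefficient treatment models. We also construct a simultaneous confidence band that is valid in finite samples at any instrument strength, and we bound from below the width of every valid interval.

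*Keywords:* Average dose-response function, Bridge function, Continuous treatment, Generic identification, Instrumental variable, Latent class model, Weak instrument.

## 1 Introduction

The average dose-response function (ADRF) records the mean outcome that a population would have at each level of a treatment. When all confounders are measured, it can be estimated by doubly robust smoothing (Kennedy et al., 2017) or by higher-order corrections (Bonvini and Kennedy, 2022).

When some confounders are unmeasured, a valid instrumental variable (IV) by itself yields only bounds (Balke and Pearl, 1997). The standard routes to point identification restrict one of the two stages of the model, or the dependence between them. Newey and Powell (2003) take effects to be homogeneous, and Chernozhukov and Hansen (2005) impose rank similarity on the outcome. Imbens and Newey (2009) and Torgovitsky (2015) take the treatment to be monotone in a scalar disturbance. Chernozhukov et al. (2024) impose an invariant copula. With heterogeneity in both stages, identification can fail even in linear models (Hoderlein et al., 2017).

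Extending Wang and Tchetgen Tchetgen (2018), Chen, Zhang and Cui (2026) identify the ADRF under an additive IV (AIV) condition: the treatment density is a function of the instrument plus a function of the confounder. They observe that this fails for ordinary linear treatment models, and none of the models they compare leaves both stages unrestricted. They also name uniform bands, constancy tests and robustness to weak relevance as open directions. This raises a basic question. Can an instrument identify the ADRF when the confounder modifies both the effect of the instrument and the effect of the treatment, in unknown ways?

We show that it can, and we determine when.

1. For a confounder with $K$ classes, Theorem 3.2 gives the exact threshold for generic identification, for discrete and continuous treatments alike. Above the threshold all counterfactual outcome distributions are identified. Below it the ADRF is generically unidentified, even locally.
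2. For a general confounder, Theorem 3.1 identifies the ADRF whenever the effect at each value of the confounder has an unbiased estimate based on the treatment and outcomes. The accompanying relevance condition is necessary as well as sufficient. Propositions 2.1–2.4 verify both requirements, including for continuous confounders of any finite dimension.
3. Theorems 5.1 and 5.2 give a finite-sample simultaneous band whose coverage does not depend on relevance, together with a lower bound on width.

Several of our ingredients come from earlier work. Subtracting a treatment effect and requiring the remainder to be unrelated to the instrument is the idea of Robins (1994), and Vuong and Xu (2017) use maps between potential outcomes. Bridge functions come from proximal inference (Miao et al., 2018), which Tien (2022) and Yao and Yin (2026) combine with instruments. Those methods use proxies that obey additional exclusion restrictions. Here the proxy is the outcome itself, or any other variable that satisfies the same IV assumptions, and the treatment may affect it.

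The closest identification argument is that of Borusyak et al. (2025), from whom we take the notion of a faithful instrument. Their outcome is an invertible function of a latent index, and an observed characteristic acts as a proxy for that index. Sun and Zhang (2026) also assume injectivity in the confounder. We allow noisy outcomes and establish faithfulness with no separate proxy. For a binary treatment, Han and Xu (2023) relax rank similarity and combine the levels of a multivalued instrument to bound quantile effects. Jun and Zincenko (2026) use a discrete confounder for sensitivity analysis without an instrument. Our notion of generic identification follows Allman et al. (2009), who use three conditionally independent measurements. To our knowledge, the threshold in Theorem 3.2 and the equivalence in Theorem 3.1 are new.

Section 2 sets up the model. Section 3 gives the identification results and the band, and Section 4 comments on their use. Section 5 analyzes the band, and Section 6 concludes. Proofs are in the Appendix.

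## 2 The model framework

### 2.1 Assumptions and notation

The treatment $A$ takes values in $\mathcal A\subseteq\mathbb R$. This is either a finite set of $J\ge2$ points with counting measure $\lambda$, or an interval with Lebesgue measure $\lambda$, in which case $J=\infty$. The instrument $Z$ has law $P_Z$ with support $\mathcal Z\subseteq\mathbb R^{d_Z}$. The outcomes form a vector $W$ in a closed set $\mathcal W\subseteq\mathbb R^{d_W}$. The outcome of interest is $Y=y(W)$ for a continuous function $y$, and $W=Y$ is allowed. The unmeasured confounder $U$ takes values in a standard Borel space $\mathcal U$.

We write $a$ for the target dose and $b$ for a general dose. Measured covariates are suppressed, since the identification results apply within each covariate stratum.

**Assumption 2.1 (IV model).** $W=W(A)$, $W(a)\perp\!\!\!\perp(A,Z)\mid U$ for all $a$, and $Z\perp\!\!\!\perp U$.

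These are the three basic conditions of Chen, Zhang and Cui (2026). To avoid ambiguity on null sets, we take them to mean that the data come from a *structure* $S=(Q,p,F)$. Here $Q$ is the law of $U$, $p(b\mid z,u)$ is the treatment density, and $F(\cdot\mid b,u)$ is the law of $W(b)$ given $U=u$. The observed law is
$$
P(db,dw\mid z)=\int p(b\mid z,u)\,F(dw\mid b,u)\,Q(du)\ \lambda(db).
$$
Every structure is also required to satisfy the following condition.

**Assumption 2.2 (Continuity).** For each $u$, the map $b\mapsto F(\cdot\mid b,u)$ is weakly continuous. Moreover, $\sup_{b,u}\int|y|\,dF(\cdot\mid b,u)<\infty$.

Write $(Fh)(b,u)=\int h(b,w)F(dw\mid b,u)$ and $m=Fy$. The ADRF is $\theta(a)=\int m(a,u)Q(du)$. We have
$$
\mathbb E[h(A,W)\mid Z]=\mathbb E[(Fh)(A,U)\mid Z],\tag{2.1}
$$
and $Fh$ is continuous in $b$ whenever $h$ is bounded and continuous.

A quantity is *identified at $S$* in a class of structures if it takes the same value at every member of the class that has the same observed law as $S$.

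One further notion is used only in negative results. Let $p(b\mid z)$ and $\bar F(\cdot\mid b)$ be the averages of $p$ and $F$ under $Q$. We say that $S$ has *overlap* $\kappa\in(0,1]$ if $p(b\mid z,u)\ge\kappa\,p(b\mid z)$ and $F(\cdot\mid b,u)\ge\kappa\bar F(\cdot\mid b)$ for all $b,z,u$.

### 2.2 Effect bridge functions

Let $\mathcal C_a$ be the space of bounded continuous functions $h$ on $\mathcal A\times\mathcal W$ with $h(a,\cdot)=0$.

**Definition 2.1.** A function $\gamma\in\mathcal C_a$ is an *effect bridge* at $a$ if
$$
(F\gamma)(b,u)=m(b,u)-m(a,u)\qquad\text{for all }b,u.
$$

In words, $\gamma(A,W)$ is an unbiased estimate of the effect of the received dose relative to $a$, at each value of the confounder. The bridge need not be known or unique.

**Proposition 2.1 (Existence of bridges).** An effect bridge at $a$ exists in each of the following cases.

(a) *Finite-rank heterogeneity.* For some vector $g(u)$ and some vector $\phi$ of bounded continuous functions of $w$,
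$$m(b,u)-m(a,u)=\ell(b)^\top g(u),\qquad (F\phi)(b,u)=\Lambda(b)g(u).$$
Here $\mathcal A$ is compact, $\ell$ and $\Lambda$ are continuous, $\ell(a)=0$, and each $\Lambda(b)$ has full column rank. For compact $\mathcal A$ and bounded $y$, this holds whenever $\mathcal U$ is finite and the laws $F(\cdot\mid b,u)$, $u\in\mathcal U$, are linearly independent for each $b$.

(b) *Invertible outcomes.* The spaces $\mathcal A$ and $\mathcal U$ are compact metric, and $W(b)=q(b,U)$, where $q$ is continuous and each $q(b,\cdot)$ is injective.

(c) *Noisy outcomes.* The set $\mathcal A$ is compact, $\mathcal U=[0,1]^d$, $\mathcal W=\mathbb R^{d_W}$, $m$ is the restriction of a smooth function, and
$$
W(b)=q(b,U)+\epsilon.\tag{2.2}
$$
Here $q$ is smooth on $\mathbb R^{1+d}$, and each $q(b,\cdot)$ is injective on $\mathcal U$ with Jacobian of rank $d$ there. The noise is independent of $U$, and its characteristic function satisfies $|\varphi(t)|\ge c(1+|t|)^{-\nu}$ for some $c,\nu>0$.

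In (c), if $d_W\ge2d+2$ and $q$ is any smooth map, then $q(b,u)+\Xi u$ satisfies the injectivity and rank conditions for Lebesgue-almost every matrix $\Xi$.

Case (a) with $g\equiv1$ is effect homogeneity, and case (b) contains rank invariance. Case (c) allows a continuous confounder of any finite dimension together with noise of unknown law, such as Laplace noise.

### 2.3 Faithful instrumental variables

We use two notions of relevance. The first concerns only the observed law. The second concerns only the treatment model, and is the condition of Borusyak et al. (2025) with their proxy removed.

**Definition 2.2.** Let $\Gamma$ be a linear subspace of $\mathcal C_a$. The instrument is *$\Gamma$-relevant* if no $h\in\Gamma$ satisfies $\mathbb E[h(A,W)\mid Z]=1$ almost surely.

**Definition 2.3.** The instrument is *faithful* if the following holds for every bounded measurable $H$. If $\mathbb E[H(A,U)\mid Z]$ is almost surely constant, then $H(\cdot,u)$ is $\lambda$-almost everywhere constant for $Q$-almost every $u$.

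**Proposition 2.2.** A faithful instrument is $\mathcal C_a$-relevant for every $a$.

Faithfulness asks the instrument to resolve functions of both $A$ and $U$. A count of dimensions suggests that a scalar instrument cannot do this. The next two results show that it can. For compact $\mathcal A$ and $\mathcal U$, let $\mathcal E$ be the Banach space of continuous functions $e$ on $\mathcal A\times\mathcal U$ with $\int e(b,u)\lambda(db)=0$ for every $u$.

**Proposition 2.3 (Faithfulness is generic).** Let $\mathcal A,\mathcal U,\mathcal Z$ be compact metric spaces, with $\mathcal Z$ infinite.

(a) Among positive continuous treatment densities, with the uniform norm, there is a dense $G_\delta$ set on which $Z$ is faithful for every $Q$.

(b) Let $p(b\mid z,u)=p_0(b\mid u)+\sum_{i\ge1}\phi_i(z)\xi_i(b,u)$, where $p_0$ is a positive continuous conditional density. Let the $\phi_i$ be nonzero, continuous, centered and orthogonal in $L^2(P_Z)$, with $\sum_i\|\phi_i\|_\infty<\min p_0$. Let the $\xi_i$ be i.i.d. in the unit ball of $\mathcal E$, with support spanning a dense subspace. Then $Z$ is faithful with probability one.

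**Proposition 2.4 (Explicit treatment models).** The instrument is faithful in each of the following models.

(a) The dose space is $\mathcal A=[-1,1]$, $U$ is any bounded real random variable, $\mathcal Z\subseteq\mathbb R$ has a finite accumulation point, and
$$p(b\mid z,u)\propto k(b)e^{(z+u)b}.$$
Here $k$ is even, positive and $C^1$, with $\int_0^1|k'|<k(1)$. This includes the $N(z+u,1)$ density truncated to $[-1,1]$.

(b) The spaces are $\mathcal A=\mathbb R$ and $\mathcal Z=\mathbb R^{1+d}$, $U\in\mathbb R^d$ has any law, and
$$A=s(U)\,(Z_0+U^\top Z_1)+\epsilon,\qquad Z=(Z_0,Z_1)\perp\!\!\!\perp(U,\epsilon).$$
Here $s$ is measurable and nonzero, of either sign. Given $U=u$, the error has a density, which may depend on $u$, whose characteristic function has no zeros.

These models only serve to verify relevance. Neither the identification formula nor the band uses their form.

## 3 Methodology

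### 3.1 Identification

Fix $a$ and a linear subspace $\Gamma\subseteq\mathcal C_a$. Let $\mathcal M(\Gamma)$ be the class of all structures, on any latent space, that have an effect bridge in $\Gamma$. This class places no restriction on the treatment density. Consider the linear equation
$$
\mathbb E[\,Y-\gamma(A,W)\mid Z\,]=c\quad\text{almost surely},\qquad(c,\gamma)\in\mathbb R\times\Gamma.\tag{3.1}
$$

**Theorem 3.1 (Identification).** Let $S\in\mathcal M(\Gamma)$.

(i) Equation (3.1) has a solution with $c=\theta(a)$. If $Z$ is $\Gamma$-relevant, and in particular if it is faithful, then every solution has $c=\theta(a)$. Hence $\theta(a)$ is identified at $S$ in $\mathcal M(\Gamma)$.

(ii) Suppose that $S$ has overlap and that $m(a,U)$ is not almost surely constant. If $Z$ is not $\Gamma$-relevant, then $\theta(a)$ is not identified at $S$ in $\mathcal M(\Gamma)$.

As with other functionals of IV regressions (Severini and Tripathi, 2012), the intercept can be unique although $\gamma$ is not. Part (ii) says more than that (3.1) has several solutions. It constructs a second causal structure that reproduces the entire observed law, so no other use of the data can succeed.

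**Corollary 3.1 (Continuous confounders).** Consider all structures of the form (2.2) with $q$ and $\epsilon$ as in Proposition 2.1(c). Let $d$, $Q$, $q$, the noise law and the treatment density all be unknown. At every such structure with a faithful instrument, the law of $W(a)$ is identified in this class for every $a$.

For instance, let $Y=q(A,U)+\epsilon$ with $U\in[0,1]$, $q$ smooth, $\partial_uq>0$ and Laplace noise. Let the dose be $N(Z+U,1)$ truncated to $[-1,1]$. Then an instrument ranging over any interval, however short, identifies every counterfactual distribution.

The smallest case shows the mechanism.

**Example 3.1 (A three-level instrument).** Let $A,Y,U$ be binary, with $U$ nondegenerate, and let $Z\in\{1,2,3\}$. Suppose that $m(0,0)\ne m(0,1)$ and that the three points $(p(1\mid z,0),p(1\mid z,1))$ are not collinear. Consider the observable equations
$$
\sum_zx_z=1,\qquad\sum_zx_z\Pr(A=0,Y=j\mid Z=z)=0\quad(j=0,1).
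$$
Because the outcome distinguishes the two classes, the last two equations are equivalent to $\sum_zx_zp(0\mid z,u)=0$ for both $u$. By noncollinearity there is a unique solution, and it satisfies $\sum_zx_zp(1\mid z,u)=1$ for both $u$. The signed mixture $x$ of instrument levels therefore treats everyone, and
$$\theta(1)=\sum_zx_z\,\mathbb E[Y\mid Z=z].$$
The structure has eleven parameters, while the observed conditional law has only nine.

### 3.2 A sharp threshold for latent classes

We now drop the bridge assumption and restrict only the number of latent classes. Let $\mathcal A,\mathcal Z,\mathcal W$ be compact, with cardinalities $J,N,M$, any of which may be $\infty$. Let $y$ be nonconstant, and let $\mu$ be a finite measure with support $\mathcal W$.

For $K\ge2$, let $\mathcal M_K$ consist of all structures with $\mathcal U=\{1,\dots,K\}$, positive masses $Q_u$, a positive continuous treatment density $p$, and a positive continuous outcome density $f(w\mid b,u)$ with respect to $\mu$. We give $\mathcal M_K$ the uniform topology.

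**Theorem 3.2 (Sharp threshold).**

(i) Suppose that
$$
M\ge K\qquad\text{and}\qquad N\ge K(J-1)+1,\tag{3.2}
$$
where for $J=\infty$ the second condition means $N=\infty$. Then there is a dense $G_\delta$ set $\mathcal G_K\subset\mathcal M_K$ at every point of which the law of $W(a)$ is identified in $\mathcal M_K$, for all $a\in\mathcal A$.

If $J$ is finite, $\mathcal G_K$ is open. If $J,N,M$ are all finite, its complement is Lebesgue-null. Members of $\mathcal G_K$ and $\mathcal G_{K'}$ with $K\ne K'$ never have the same observed law.

(ii) Suppose that (3.2) fails. Then for each $a$ there is an open dense subset of $\mathcal M_K$ on which $\theta(a)$ is not identified. Each point of this set is a limit of structures in $\mathcal M_K$ with the same observed law and a different value of $\theta(a)$.

In part (i), the competing structure may be any member of $\mathcal M_K$, generic or not. The last assertion of (i) shows that $K$ need not be known if attention is confined to $\bigcup_K\mathcal G_K$.

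**Remark 3.1.** Part (ii) explains the role of the AIV condition. For a continuous dose and a finite instrument, every submodel of $\mathcal M_K$ that identifies $\theta(a)$ has empty interior. An exact restriction of some kind, such as additivity, is then unavoidable. Under (3.2), generically none is needed.

**Remark 3.2.** There is no conflict with the Balke–Pearl bounds, which leave the confounder unrestricted. Part (i) does not protect against additional latent classes that the outcomes cannot distinguish. The bound on $K$, like the existence of a bridge, is a substantive assumption.

### 3.3 A simultaneous confidence band

Let $(Z_i,A_i,W_i)_{i=1}^n$ be i.i.d. For the band, assume that $\mathcal A$ and $\mathcal W$ are compact and that $|y|\le1$. Let $\mathcal H$ be a reproducing kernel Hilbert space on $\mathcal A\times\mathcal W$ with a continuous kernel $\mathcal K$ bounded by one. Put $\mathcal H_a=\mathcal H\cap\mathcal C_a$, and fix $B\ge1$ and $\alpha\in(0,1)$.

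Choose $D$ functions of $Z$ whose span contains the constants. Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto the span of their sample values. Write $\|x\|_n^2=n^{-1}\sum_ix_i^2$ and $\rho_i(c,\gamma)=Y_i-\gamma(A_i,W_i)-c$. Following the principle of Anderson and Rubin (1949), define
$$
\hat I(a)=\big\{c\in[-1,1]:\ \|\Pi\rho(c,\gamma)\|_n\le t_n\text{ for some }\gamma\in\mathcal H_a\text{ with }\|\gamma\|_{\mathcal H}\le B\big\},
$$
where
$$
t_n=\sqrt{2(1+B^2)D/n}\ \Big\{1+\sqrt{2\log(1/\alpha)}\Big\}.
$$
The constraints are convex in $(c,\gamma)$. Thus $\hat I(a)$ is an interval, possibly empty, whose endpoints solve convex programs.

## 4 Practical guidance

For finitely many doses and a bridge as in Proposition 2.1(a), equation (3.1) is a linear IV regression. One regresses $Y$ on an intercept and the variables $1(A=b)\phi_j(W)$, $b\ne a$, using functions of $Z$ as instruments. The population intercept is $\theta(a)$. The latent classes are never estimated.

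Adding secondary outcomes to $W$ makes a bridge more likely to exist, provided that they satisfy Assumption 2.1. Such outcomes are needed when $Y$ is binary and $K>2$.

The band also supplies two tests of level $\alpha$. If some $\hat I(a)$ is empty, the model with norm bound $B$ is rejected. If $\bigcap_a\hat I(a)$ is empty, a constant ADRF is rejected within that model. If the bridge equation holds only up to a uniform error $\delta$, coverage is retained after replacing $t_n$ by $t_n+\delta$.

## 5 Finite-sample and asymptotic theory

We condition on $Z_1,\dots,Z_n$ and regard $\mathbb E[h\mid Z]=\mathbb E[h(A,W)\mid Z]$ as the vector of its sample values. Following Donoho (1994) and Low (1997), we measure the difficulty of the problem by a modulus of continuity:
$$
\omega_n(a,\eta)=\sup\big\{|c|:\ |c|\le1,\ h\in\mathcal H_a,\ \|h\|_{\mathcal H}\le1,\ \|\mathbb E[h\mid Z]-c\|_n\le\eta\big\}.
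$$
The approximation error of the chosen functions of $Z$ is
$$
\tau_n=\sup_{\|h\|_{\mathcal H}\le1}\|(I-\Pi)\mathbb E[h\mid Z]\|_n.
$$

**Theorem 5.1 (Coverage and width).** Suppose that each $a$ has an effect bridge in $\mathcal H_a$ of norm at most $B$. For every $n$, with conditional probability at least $1-\alpha$, simultaneously for all $a\in\mathcal A$,
$$
\theta(a)\in\hat I(a)\qquad\text{and}\qquad\sup_{c\in\hat I(a)}|c-\theta(a)|\le2B\,\omega_n(a,\,t_n/B+\tau_n).
$$
Suppose in addition that $Z$ is $\mathcal H_a$-relevant for every $a$, that $D/n\to0$, and that $\tau_n\to0$ almost surely. Then the right-hand side tends to zero uniformly in $a$, almost surely.

**Theorem 5.2 (Lower bound).** Fix $a$. Let $I$ be any interval with conditional coverage at least $1-\alpha$ at all structures that have a bridge in $\mathcal H_a$ of norm at most $B$. Let $S$ have overlap $\kappa$ and such a bridge of norm at most $B-1$, and put $\sigma^2=\mathrm{Var}\{m(a,U)\}$. Then, under $S$,
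$$
\Pr\Big\{\text{length}(I)\ge\frac{\kappa\sigma^2}{12}\,\omega_n(a,n^{-1/2})\ \Big|\ Z_1,\dots,Z_n\Big\}\ge0.85-2\alpha.
$$

Scaling $(h,c)$ shows that $\omega_n(a,x\eta)\le x\,\omega_n(a,\eta)$ for $x\ge1$. For a finite instrument, the level indicators give $D=N$ and $\tau_n=0$. When $\sigma^2>0$, the two theorems then agree up to a factor that depends on $B,N,\alpha,\kappa,\sigma^2$, but not on $n$ or on the strength of the instrument.

Suppose further that $\mathcal A$ and $\mathcal U$ are finite, all $Q_u>0$, and $Z$ is faithful. Then $(H,c)\mapsto\mathbb E[H(A,U)\mid Z]-c$ is injective on the finite-dimensional space where $H(a,\cdot)=0$. The width bound is therefore $O_p(n^{-1/2})$. For an infinite instrument, the two theorems involve the same modulus at different arguments, and we do not claim that they match.

## 6 Discussion

An instrument can identify the population dose-response function when neither stage has a prescribed form. The outcomes must carry enough information about the confounder, and the instrument must act differently at different values of the confounder. For latent class models, (3.2) states exactly how much variation each requirement demands.

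With a continuous dose, (3.1) is an ill-posed equation, and estimation can be much slower than under the AIV condition. Proposition 2.4(a) rests on analytic continuation, so it should not be read as a promise of practical precision. The band reflects this difficulty through its width. Sharp rates for infinite instruments, a data-driven choice of $B$, and inference with continuous covariates remain open.

# Appendix

Appendix A relates our conditions to other IV models. Appendix B states the lemma behind the negative results. Appendices C–E contain the proofs.

## A Connections with existing IV methods

If $\Gamma$ consists of functions of the dose alone, (3.1) is the equation of Newey and Powell (2003). Enlarging $\Gamma$ weakens the outcome assumption and strengthens the relevance requirement. Theorem 3.1 describes this exchange exactly.

Our results complement the AIV model and do not contain it. Suppose that $p(b\mid z,u)=p_1(b,u)+p_2(b,z)$. For bounded $e$ and bounded centered $v$, the function $H(b,u)=e(b)v(u)$ has constant conditional mean given $Z$. An additive instrument is therefore not faithful unless $U$ is degenerate.

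The same is true of the untruncated model $A=Z+U+\epsilon$ with independent noise, as $H(b,u)=v(u)\sin(b-u)$ shows. That model falls under control function methods. In Proposition 2.4(a), the bounded dose range makes the response to the instrument vary with $U$.

## B An additional lemma

**Lemma B.1 (Perturbation of a structure).** Let $S$ have overlap $\kappa$. Put $v(u)=m(a,u)-\theta(a)$ and $\sigma^2=\int v^2dQ$. Let $H(b,u)$ be measurable and continuous in $b$, with $|H|\le1$ and $H(a,\cdot)=0$. Let $|c|\le1$ and
$$r(z)=\mathbb E[H(A,U)\mid Z=z]-c.$$
For every $\varepsilon>0$ with $\varepsilon\|v\|_\infty\le\kappa/6$, there is a structure $S_\varepsilon$ on the same latent space such that:

(a) $\theta_\varepsilon(a)=\theta(a)+\varepsilon c\sigma^2$;

(b) $P_\varepsilon(\cdot\mid z)$ has a density with respect to $P(\cdot\mid z)$ that lies within $|r(z)|/5$ of one;

(c) if $\gamma$ is an effect bridge at $a$ for $S$, and $H=Fh$ with $h\in\mathcal C_a$, then $\gamma-\varepsilon\sigma^2h$ is an effect bridge at $a$ for $S_\varepsilon$;

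(d) if $S\in\mathcal M_K$, then $S_\varepsilon\in\mathcal M_K$, and $S_\varepsilon\to S$ as $\varepsilon\to0$.

## C Proof of propositions

### C.1 Proof of Proposition 2.1

(a) Take $\gamma(b,w)=\ell(b)^\top\{\Lambda(b)^\top\Lambda(b)\}^{-1}\Lambda(b)^\top\phi(w)$.

For finite $\mathcal U$, let $g(u)$ be the vector of class indicators and put $\ell_u(b)=m(b,u)-m(a,u)$. At each $b$, linear independence gives $|\mathcal U|$ bounded continuous functions whose matrix of class-specific means is invertible. By weak continuity, the matrix remains invertible near $b$. Cover $\mathcal A$ by finitely many such neighborhoods, and let $\phi$ collect all the corresponding functions.

(b) The map $\iota(b,u)=(b,q(b,u))$ is a continuous injection on a compact set, hence a homeomorphism onto a closed set. Define $\gamma(\iota(b,u))=m(b,u)-m(a,u)$ on this set, and $\gamma=0$ on $\{a\}\times\mathcal W$. The two definitions agree where both apply. Tietze's theorem gives a bounded continuous extension.

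(c) The same map $\iota$ is injective on the compact set $\mathcal A\times\mathcal U$ and is an immersion at each of its points. It is therefore an embedding on a neighborhood of that set. Write $m(b,u)-m(a,u)=(b-a)m_1(b,u)$ with $m_1$ smooth. Slice charts and a partition of unity give $\psi\in C_c^\infty(\mathbb R^{1+d_W})$ with $\psi\circ\iota=m_1$ on $\mathcal A\times\mathcal U$.

Write $\psi(b,x)=\int e^{it^\top x}\check\psi(b,t)\,dt$. The function $\check\psi$ decays faster than any power of $|t|$, uniformly in $b$. Hence
$$
\gamma(b,w)=(b-a)\int e^{it^\top w}\,\frac{\check\psi(b,t)}{\varphi(t)}\,dt
$$
is real, bounded and continuous on $\mathcal A\times\mathcal W$, and it vanishes at $b=a$. By Fubini's theorem, $\mathbb E\gamma(b,x+\epsilon)=(b-a)\psi(b,x)$. Taking $x=q(b,u)$ gives the bridge equation.

The last claim follows from the dimension count of Sauer et al. (1991). A matrix $\Xi$ fails only if one of the following systems has a solution:
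$$
q(b,u)-q(b,u')+\Xi(u-u')=0\ \ (u\ne u'),\qquad\{D_uq(b,u)+\Xi\}\xi=0\ \ (\xi\ne0).
$$
Each system has $d_W$ equations and $2d+1$ unknowns besides $\Xi$, and its derivative in $\Xi$ is surjective. Its solution set is thus a manifold of dimension $d\,d_W+2d+1-d_W<d\,d_W$. The projection of this manifold to the space of matrices is Lebesgue-null. ∎

### C.2 Proof of Proposition 2.2

Suppose that $h\in\mathcal C_a$ and $\mathbb E[h\mid Z]=1$. By (2.1) and faithfulness, $(Fh)(\cdot,u)$ is almost everywhere constant for almost every $u$. It is continuous and vanishes at $a$, so it is zero. Then $\mathbb E[h\mid Z]=0$, a contradiction. ∎

### C.3 Proof of Proposition 2.3

Write $\langle H,e\rangle=\iint He\,d\lambda\,dQ$. We first show that a bounded $H$ orthogonal to $\mathcal E$ does not depend on $b$. Let $\bar H(u)$ be the $\lambda$-average of $H(\cdot,u)$. Then $H-\bar H$ is orthogonal both to $\mathcal E$ and to the continuous functions of $u$. These together span $C(\mathcal A\times\mathcal U)$, so $H=\bar H$ almost everywhere.

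(a) Write $p_z=p(\cdot\mid z,\cdot)$ and $V(p)=\mathrm{span}\{p_z-p_{z'}:z,z'\in\mathcal Z\}\subseteq\mathcal E$. The function $z\mapsto\langle H,p_z\rangle=\mathbb E[H\mid Z=z]$ is continuous. If it is almost surely constant, it is constant on $\mathcal Z$, and so $H\perp V(p)$. Thus $Z$ is faithful whenever $V(p)$ is dense in $\mathcal E$.

Let $(e_j)$ be dense in $\mathcal E$. Each set $O_{jk}=\{p:\mathrm{dist}(e_j,V(p))<1/k\}$ is open. To see that it is dense, approximate any $p$ uniformly by
$$
p^0_z=\sum_{i=1}^I\chi_i(z)\,p_{z_i},\tag{C.1}
$$
where $(\chi_i)$ is a sufficiently fine continuous partition of unity and $z_i$ lies in the support of $\chi_i$.

Since $\mathcal Z$ is infinite, some $\phi\in C(\mathcal Z)$ lies outside the span of the $\chi_i$. Point evaluations span the dual of any finite-dimensional function space. Hence there is a finitely supported signed measure $\nu$ with $\nu(\chi_i)=0$ for all $i$ and $\nu(\phi)=1$. In particular, $\nu(1)=0$.

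For small $\delta>0$, $p'_z=p^0_z+\delta\phi(z)e_j$ is a positive density. It satisfies $\int p'_z\,\nu(dz)=\delta e_j$, so $e_j\in V(p')$ and $p'\in O_{jk}$. The positive densities form an open subset of a closed affine subspace of a Banach space. By Baire's theorem, $\bigcap_{j,k}O_{jk}$ is dense.

(b) Suppose that $\mathbb E[H\mid Z]$ is constant. Multiplying by $\phi_i(Z)$ and taking expectations gives $\langle H,\xi_i\rangle=0$ for every $i$. With probability one, the sequence $(\xi_i)$ is dense in its support and so spans a dense subspace of $\mathcal E$. This event does not depend on $H$, and on it $H\perp\mathcal E$. ∎

### C.4 Proof of Proposition 2.4

**Part (a).** Let $|U|\le u_0$, let $|H|\le1$, and suppose that $\mathbb E[H\mid Z]=c$. For complex $s=x+it$, put
$$
C(s)=\int_{-1}^1k(b)e^{sb}db,\qquad G_u(s)=\int_{-1}^1H(b,u)k(b)e^{sb}db,\qquad R_u=G_u/C.
$$
For real $z$ we have $\mathbb E[H\mid Z=z]=\Phi(z)$, where $\Phi(z)=\int R_u(z+u)Q(du)$.

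*Step 1: the zeros of $C$.* Integration by parts gives
$$
\tfrac12sC(s)=k(1)\sinh s-\int_0^1k'(b)\sinh(sb)\,db.
$$
Let $\varrho=\int_0^1|k'|/k(1)<1$. The last integral has modulus at most $\varrho k(1)\cosh x$. Choose $\varrho'\in(\varrho,1)$ and $x_0$ with $\tanh x_0\ge\varrho'$, and set
$$
\mathcal D=\{|x|\ge x_0\}\cup\{t\in\pi(\mathbb Z+\tfrac12)\}.
$$
Since $|\sinh s|^2=\sinh^2x+\sin^2t$, we have $|\sinh s|\ge\varrho'\cosh x$ on $\mathcal D$. It follows that
$$
|sC(s)|\ge2(\varrho'-\varrho)k(1)\cosh x\qquad(s\in\mathcal D).\tag{C.2}
$$
By Rouché's theorem, $sC(s)$ has exactly one zero, counted with multiplicity, in each rectangle $|x|<x_0$, $|t-j\pi|<\pi/2$. For $j=0$ this zero is $s=0$. The zeros $\zeta_j$, $j\ne0$, of $C$ are therefore simple and lie in distinct horizontal strips.

*Step 2: the poles cannot cancel.* The function $\Phi$ is holomorphic outside the disjoint, locally finite segments $\Sigma_j=\zeta_j+[-u_0,u_0]$. The complement of these segments is connected and contains $\mathbb R$. By continuity $\Phi=c$ on $\mathcal Z$, which has an accumulation point. Hence $\Phi=c$ on the whole complement.

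Fix $j$, and let $r(u)=G_u(\zeta_j)/C'(\zeta_j)$. The function $R_u(s)-r(u)/(s-\zeta_j)$ is holomorphic in the $j$th strip. By the maximum principle it is locally bounded there, uniformly in $u$. Consider
$$
\Psi(z)=\int\frac{r(u)}{z+u-\zeta_j}\,Q(du),
$$
which is holomorphic outside $\Sigma_j$. Within the strip, it differs from $\Phi=c$ by a function that is holomorphic on the entire strip. Thus $\Psi$ extends to an entire function. It vanishes at infinity, so it is zero.

Expanding $\Psi$ at infinity shows that all moments of the compactly supported measure $r\,dQ$ vanish. Hence $r=0$ almost everywhere. This holds for every $j$, so $R_u$ is entire for almost every $u$.

*Step 3: growth.* We have $|G_u(s)|\le2\cosh x\int_{-1}^1k$. By (C.2), $|R_u(s)|\le C_1|s|$ on $\mathcal D$ for a constant $C_1$. The set $\mathcal D$ contains the boundaries of arbitrarily large squares centered at zero. Cauchy's estimates then show that an entire $R_u$ is affine. Since $|R_u|\le1$ on $\mathbb R$, it is a constant $c_u$. Uniqueness of Laplace transforms gives $H(\cdot,u)=c_u$ almost everywhere.

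For the truncated normal density, $k(b)=e^{-b^2/2}$ and $\varrho=e^{1/2}-1<1$.

**Part (b).** After subtracting a constant from $H$, assume that $\mathbb E[H\mid Z]=0$. The function $G_u(t)=\mathbb E[H(s(u)t+\epsilon,u)\mid U=u]$ is bounded and continuous in $t$. By continuity and full support,
$$
\int G_u(z_0+u^\top z_1)\,Q(du)=0\qquad\text{for all }z\in\mathbb R^{1+d}.\tag{C.3}
$$
Let $\psi$ have Fourier transform $\hat\psi\in C_c^\infty(\mathbb R\setminus\{0\})$, and let $\chi\in C_c^\infty(\mathbb R^d)$. Let $g$ be the Schwartz function with $\hat g(\xi_0,\xi_1)=\hat\psi(\xi_0)\chi(\xi_1/\xi_0)$.

The image of the measure $g(z)dz$ under $z\mapsto z_0+u^\top z_1$ has Fourier transform $\hat g(\tau,\tau u)=\hat\psi(\tau)\chi(u)$. Its density is therefore $\chi(u)\psi$. Integrating (C.3) against $g$ gives
$$
\int\chi(u)\Big\{\int G_u(t)\psi(t)\,dt\Big\}Q(du)=0.
$$
As $\chi$ is arbitrary, $\int G_u\psi=0$ for almost every $u$.

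Let $\hat\psi$ run through a countable dense subset of $C_c^\infty(\mathbb R\setminus\{0\})$. For almost every $u$, the distributional Fourier transform of $G_u$ is then supported at zero. So $G_u$ is a bounded polynomial, that is, a constant $c_u$.

Because $s(u)\ne0$, the bounded function $H(\cdot,u)-c_u$ is orthogonal to every translate of the error density. Wiener's theorem states that the translates of an integrable function with nowhere vanishing Fourier transform span a dense subspace of $L^1(\mathbb R)$. Hence $H(\cdot,u)=c_u$ almost everywhere. ∎

## D Proof of theorems

### D.1 Proof of Theorem 3.1 and Corollary 3.1

(i) If $\gamma$ is an effect bridge, then (2.1) and $Z\perp\!\!\!\perp U$ give
$$
\mathbb E[Y-\gamma(A,W)\mid Z]=\mathbb E[m(a,U)\mid Z]=\theta(a).
$$
Suppose that $(c,\gamma')$ is another solution with $c\ne\theta(a)$. Then $h=(\gamma-\gamma')/\{c-\theta(a)\}$ lies in $\Gamma$ and has $\mathbb E[h\mid Z]=1$, which contradicts relevance. The equation depends only on the observed law. Every member of $\mathcal M(\Gamma)$ with that law supplies a solution whose intercept is its own ADRF at $a$, and identification follows.

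(ii) If relevance fails, rescaling gives $h\in\Gamma$ with $|h|\le1$ and $\mathbb E[h\mid Z]=c\in(0,1]$. Apply Lemma B.1 with $H=Fh$, so that $r=0$ almost surely. By (b), $S_\varepsilon$ has the same observed law as $S$. By (c), it lies in $\mathcal M(\Gamma)$. By (a), its ADRF at $a$ exceeds $\theta(a)$ by $\varepsilon c\sigma^2>0$.

For the corollary, take $y(w)=\cos(t^\top w)$ and $y(w)=\sin(t^\top w)$. The corresponding functions $m$ are the real and imaginary parts of $\varphi(t)e^{it^\top q(b,u)}$, which are smooth. Proposition 2.1(c), Proposition 2.2 and part (i) then identify the characteristic function of $W(a)$. ∎

### D.2 Proof of Theorem 3.2

We use one observation repeatedly. The set $\mathcal M_K$ is convex. Suppose that a continuous function $\Delta$ on it is polynomial along line segments and is not identically zero. Then $\{\Delta\ne0\}$ is open and dense, as one sees by joining any point to a point where $\Delta\ne0$. All Gram determinants below are of this kind, and they are polynomials when $J,N,M$ are finite.

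Note also that the densities $p_z$ at finitely many $z$ can be prescribed freely, using a partition of unity. The same holds for $f(\cdot\mid b,\cdot)$ at finitely many $b$.

**Part (i).** Let $\mathcal A_0$ be a countable dense subset of $\mathcal A$. Consider three conditions:

- (G1) For every $b\in\mathcal A$, the $K$ functions $z\mapsto p(b\mid z,u)$ are linearly independent.
- (G2) For every $b\in\mathcal A_0$, the $K$ functions $w\mapsto f(w\mid b,u)$ are linearly independent.
- (G3) The instrument is faithful.

*Step 1: the conditions imply identification.* Define the row vector $\mathbf p(b,z)=(Q_up(b\mid z,u))_u$ and the column vector $\mathbf f(b,w)=(f(w\mid b,u))_u$. Let $S'\in\mathcal M_K$ have the same observed law as $S$. By continuity and full support, $\mathbf p\mathbf f=\mathbf p'\mathbf f'$ everywhere.

By (G1), the matrix
$$
T(b)=\Big(\int\mathbf p^\top\mathbf p\,dP_Z\Big)^{-1}\int\mathbf p^\top\mathbf p'\,dP_Z
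$$
is well defined and continuous on $\mathcal A$. It satisfies $\mathbf f(b,\cdot)=T(b)\mathbf f'(b,\cdot)$.

For $b\in\mathcal A_0$, this relation and (G2) force the $K$ entries of $\mathbf f'(b,\cdot)$ to be linearly independent. Since $(\mathbf pT-\mathbf p')\mathbf f'=0$, we obtain $\mathbf pT=\mathbf p'$ on $\mathcal A_0$. By continuity, this holds on $\mathcal A$. Integrating over $b$ gives
$$
\mathbb E[T_{Uj}(A)\mid Z]=Q'_j,\qquad j=1,\dots,K.
$$
By (G3) and continuity, $T$ does not depend on $b$. With $Q$ regarded as a row vector, the display becomes $QT=Q'$. Therefore, for every $a$,
$$
Q\,\mathbf f(a,\cdot)=QT\,\mathbf f'(a,\cdot)=Q'\,\mathbf f'(a,\cdot).
$$
The first and last expressions are the densities of $W(a)$ under $S$ and $S'$.

Moreover, the observable space $\mathrm{span}\{\mathbf p(b,z)\mathbf f(b,\cdot):z\in\mathcal Z\}$ has dimension at most $K$ for all $b$, with equality on $\mathcal A_0$. So the observed law determines $K$ among structures that satisfy these conditions.

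*Step 2: (G2) is generic.* Positive continuous densities span $C(\mathcal W)$, whose dimension is $M\ge K$. For each fixed $b$, the Gram determinant of the functions $f(\cdot\mid b,u)$ is therefore not identically zero. So (G2) holds on an intersection, over $b\in\mathcal A_0$, of open dense sets.

*Step 3: (G1) and (G3) for finite $J$.* Here $\dim\mathcal E=K(J-1)$. Fix distinct points $z_0,\dots,z_{K(J-1)}\in\mathcal Z$. The Gram determinant of the differences $p_{z_i}-p_{z_0}$, $i\ge1$, is not identically zero. Where it is nonzero, these differences span $\mathcal E$, and (G3) follows as in Appendix C.3.

In this case (G3) implies (G1). Suppose that $\sum_ux_uQ_up(b_0\mid z,u)=0$ for all $z$. Then $H(b,u)=x_u1(b=b_0)$ has conditional mean zero. Since $J\ge2$, faithfulness forces $x=0$.

*Step 4: (G1) and (G3) for $J=\infty$.* Now $N=\infty$, so Proposition 2.3(a) gives (G3) on a dense $G_\delta$ set. Condition (G1) is open, because $\mathcal A$ is compact and the relevant Gram determinant is continuous.

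For density, start from (C.1). Choose $2K$ functions $\phi_{u1},\phi_{u2}\in C(\mathcal Z)$ that are linearly independent modulo the span of the $\chi_i$. For small $\delta>0$,
$$
p^0(b\mid z,u)+\delta\Big\{\phi_{u1}(z)\cos\frac{2\pi b}{\lambda(\mathcal A)}+\phi_{u2}(z)\sin\frac{2\pi b}{\lambda(\mathcal A)}\Big\}
$$
is a positive density. It satisfies (G1), because sine and cosine have no common zero.

Let $\mathcal G_K$ be the intersection of the sets from Step 2 and from Step 3 or 4. It is a dense $G_\delta$ by Baire's theorem. For finite $J$, it is the set where finitely many determinants are nonzero. This gives openness, and also the Lebesgue-null complement when $J,N,M$ are finite.

**Part (ii).** Fix $a$. If (3.2) fails, at least one of the following cases applies.

*Case 1: $N$ is finite and $N\le K(J-1)$.* Define the $N\times N$ Gram matrix
$$
G_{zz'}=\sum_u\int|b-a|\,p(b\mid z,u)\,p(b\mid z',u)\,\lambda(db).
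$$
Restriction to doses $b\ne a$ is injective on $\mathcal E$. The restrictions of positive densities therefore span a space of dimension at least $\dim\mathcal E\ge N$. It follows that $\det G$ is not identically zero. Since $y$ is nonconstant, $m(a,1)-m(a,2)$ is not identically zero either.

Work on the open dense set where both quantities are nonzero. Solve $Gx=\mathbf 1$, and put
$$
H(b,u)=Q_u^{-1}|b-a|\sum_{z'}x_{z'}\,p(b\mid z',u).
$$
Then $H(a,\cdot)=0$ and $\mathbb E[H\mid Z]=1$. Every member of $\mathcal M_K$ has overlap, by positivity and compactness. Apply Lemma B.1 to $H/\|H\|_\infty$ with $c=1/\|H\|_\infty$, so that $r=0$. Parts (a), (b) and (d) give the claim.

*Case 2: $M<K$.* Let $X(b)$ be the $K\times(M+1)$ matrix whose columns are $f(w\mid b,\cdot)$ for $w\in\mathcal W$, followed by $m(a,\cdot)$. Fix $a'\ne a$. The first $M$ columns of $X(a')$ can be made independent. Separately, $m(a,\cdot)$ can be chosen anywhere in an open cube of $\mathbb R^K$. Hence $X(a')$ has full column rank on an open dense subset of $\mathcal M_K$.

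At such a structure, $X(b)$ has full column rank in a neighborhood of $a'$. On this neighborhood put
$$\nu(b)=X(b)\{X(b)^\top X(b)\}^{-1}(0,\dots,0,1)^\top.$$
This vector is continuous in $b$ and satisfies
$$
\sum_u\nu_u(b)f(w\mid b,u)=0\ \ \text{for all }w,\qquad\sum_u\nu_u(b)\,m(a,u)=1.
$$
Integrating the first identity over $w$ gives $\sum_u\nu_u(b)=0$.

Let $\chi\ge0$ be continuous and compactly supported in that neighborhood, with $\int\chi\,d\lambda=1$. Keep $f$ unchanged, and define
$$
Q'_u=Q_u+\varepsilon\int\chi\nu_u\,d\lambda,\qquad Q'_u\,p'(b\mid z,u)=Q_u\,p(b\mid z,u)+\varepsilon\chi(b)\nu_u(b).
$$
For small $\varepsilon$ this is a member of $\mathcal M_K$, and it tends to $S$ as $\varepsilon\to0$. By the first identity, it has the same observed law as $S$. By the second, its ADRF at $a$ is $\theta(a)+\varepsilon$. ∎

### D.3 Proof of Theorem 5.1

Let $X_i=(Y_i,\mathcal K(\cdot,(A_i,W_i)))\in\mathbb R\oplus\mathcal H$, so that $\|X_i\|^2\le2$. Put $\xi_i=X_i-\mathbb E[X_i\mid Z_i]$ and
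$$
T_n^2=\frac1n\sum_i\Big\|\sum_j\Pi_{ij}\xi_j\Big\|^2.
$$
Conditionally on the instruments, the $\xi_j$ are independent and centered. Therefore $\mathbb ET_n^2\le2\,\mathrm{tr}(\Pi)/n\le2D/n$.

Changing observation $j$ changes $T_n$ by at most $(8\Pi_{jj}/n)^{1/2}$. McDiarmid's inequality gives
$$\Pr\big(T_n>\sqrt{2D/n}+x\big)\le\exp\{-nx^2/(4D)\}.$$
So, with probability at least $1-\alpha$, we have $\sqrt{1+B^2}\,T_n\le t_n$. Work on this event.

Let $\bar\rho_i=\mathbb E[\rho_i\mid Z_i]$. Since $\rho_i-\bar\rho_i=\langle\xi_i,(1,-\gamma)\rangle$, we obtain
$$
\|\Pi\{\rho(c,\gamma)-\bar\rho(c,\gamma)\}\|_n\le t_n\qquad\text{for all }c\text{ and all }\|\gamma\|_{\mathcal H}\le B.
$$
For the bridge $\gamma_a$ we have $\bar\rho(\theta(a),\gamma_a)=0$. This proves simultaneous coverage. If the bridge equation has uniform error $\delta$, then $\|\bar\rho\|_n\le\delta$, which justifies the adjustment in Section 4.

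Now let $c\in\hat I(a)$, with corresponding function $\gamma$. Then
$$\bar\rho(c,\gamma)=\mathbb E[\gamma_a-\gamma\mid Z]-\{c-\theta(a)\}.$$
We have $\|\Pi\bar\rho\|_n\le2t_n$. Because $\Pi$ preserves constants, we also have $\|(I-\Pi)\bar\rho\|_n\le2B\tau_n$. The pair $(\gamma_a-\gamma,\ c-\theta(a))/(2B)$ is thus admissible in $\omega_n(a,t_n/B+\tau_n)$. This proves the width bound.

For the last claim, note that the unit ball of $\mathcal H$ is compact in the uniform norm, since it is bounded, equicontinuous and closed. Hence, almost surely, $\|\mathbb E[h\mid Z]-c\|_n$ converges to its $L^2(P_Z)$ counterpart uniformly over $\|h\|_{\mathcal H}\le1$ and $|c|\le1$.

Fix such a sample path on which $\eta_n=t_n/B+\tau_n\to0$. Suppose that $\sup_a\omega_n(a,\eta_n)$ does not tend to zero. By compactness, there are admissible triples along a subsequence with $a_n\to a$, $h_n\to h$ uniformly, and $c_n\to c\ne0$. Then $h\in\mathcal H_a$ and $\mathbb E[h\mid Z]=c$ almost surely. This contradicts relevance at $a$. ∎

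### D.4 Proof of Theorem 5.2

By compactness, some pair $(h,c)$ attains $\omega_n(a,n^{-1/2})$. Apply Lemma B.1 with $H=Fh$ and $\varepsilon=\kappa/12$. This is allowed because $|h|\le1$ and $\|v\|_\infty\le2$. By part (c), $S_\varepsilon$ has a bridge of norm at most $B-1+\varepsilon\sigma^2\le B$.

The Kullback–Leibler divergence is additive over independent observations and is bounded by the chi-square divergence. By part (b), the divergence between the conditional laws of the sample under $S_\varepsilon$ and $S$ is therefore at most
$$\sum_ir(Z_i)^2/25\le1/25.$$
By Pinsker's inequality, their total variation distance is at most $50^{-1/2}<0.15$.

Under $S$, the interval thus contains both $\theta(a)$ and $\theta_\varepsilon(a)$ with probability at least $1-2\alpha-0.15$. By part (a), these two values differ by $\kappa\sigma^2|c|/12$. ∎

## E Proof of Lemma B.1

Define
$$
g(b,z)=\int H(b,u)\,p(b\mid z,u)\,Q(du),\qquad\beta(b)=\int v(u)H(b,u)\,Q(du),
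$$
and let $F_v(\cdot\mid b)=\int v(u)F(\cdot\mid b,u)Q(du)$. The signed measure $F_v$ has total mass zero and satisfies $|F_v|\le\|v\|_\infty\bar F$. Set
$$
\begin{aligned}
Q_\varepsilon(du)&=\{1+\varepsilon cv(u)\}\,Q(du),\\
p_\varepsilon(b\mid z,u)&=\frac{p(b\mid z,u)+\varepsilon v(u)\{g(b,z)-r(z)p(b\mid z)\}}{1+\varepsilon cv(u)},\\
F_\varepsilon(\cdot\mid b,u)&=F(\cdot\mid b,u)-\frac{\varepsilon H(b,u)}{1+\varepsilon\beta(b)}\,F_v(\cdot\mid b).
\end{aligned}
$$

*These formulas define a structure.* Since $\int v\,dQ=0$ and $|\varepsilon cv|\le1/6$, the measure $Q_\varepsilon$ is a probability law.

Since $\int g\,d\lambda=c+r(z)$, the density $p_\varepsilon$ integrates to one. We have $|g|\le p(b\mid z)$ and $|r|\le2$. The perturbation in the numerator of $p_\varepsilon$ is thus at most $(\kappa/2)p(b\mid z)\le p(b\mid z,u)/2$ in absolute value, so $p_\varepsilon\ge0$.

Finally, $|\varepsilon\beta|\le1/6$, which gives
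$$
\frac{\varepsilon|F_v|}{1+\varepsilon\beta}\le\frac\kappa5\,\bar F.\tag{E.1}
$$
By overlap, $F_\varepsilon$ is a probability kernel lying between $\tfrac45F$ and $\tfrac65F$. It is weakly continuous in $b$ by dominated convergence. These bounds and formulas also prove (d).

*Proof of (a).* As $H(a,\cdot)=0$, we have $F_\varepsilon(\cdot\mid a,u)=F(\cdot\mid a,u)$. Hence
$$\theta_\varepsilon(a)=\int m(a,u)\,Q_\varepsilon(du)=\theta(a)+\varepsilon c\sigma^2.$$

*Proof of (b).* Direct integration over $u$ gives
$$
\int pF_\varepsilon\,dQ=\int pF\,dQ-\frac{\varepsilon gF_v}{1+\varepsilon\beta},\qquad\int vF_\varepsilon\,dQ=\frac{F_v}{1+\varepsilon\beta}.
$$
The terms in $g$ therefore cancel in $\int p_\varepsilon F_\varepsilon\,dQ_\varepsilon$, leaving
$$
P_\varepsilon(db,dw\mid z)-P(db,dw\mid z)=-\frac{\varepsilon r(z)}{1+\varepsilon\beta(b)}\,p(b\mid z)\,F_v(dw\mid b)\,\lambda(db).
$$
Overlap gives $P(db,dw\mid z)\ge\kappa\,p(b\mid z)\bar F(dw\mid b)\lambda(db)$. Together with (E.1), this proves (b).

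*Proof of (c).* The bridge equation says that $F(y-\gamma)(b,u)=m(a,u)$. It follows that $\int(y-\gamma)\,dF_v=\sigma^2$. We also have $\int h\,dF_v=\beta$. Consequently
$$
F_\varepsilon(y-\gamma)=m(a,u)-\frac{\varepsilon\sigma^2H}{1+\varepsilon\beta},\qquad F_\varepsilon h=\frac{H}{1+\varepsilon\beta}.
$$
Therefore $F_\varepsilon(y-\gamma+\varepsilon\sigma^2h)(b,u)=m(a,u)=m_\varepsilon(a,u)$. This is the bridge equation for $\gamma-\varepsilon\sigma^2h$ under $S_\varepsilon$. ∎
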